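\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Harmonic forms and multiple fibers]{Harmonic forms and codimension one
multiple fibers of Lagrangian and Calabi--Yau fibrations}
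\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kim--Oguiso--Shinder and
Kamenova--Verbitsky that a Lagrangian fibration of a compact hyper-K\"ahler
manifold over $\P^n$ has no multiple fibers in codimension one. The proof works
directly on the K\"ahler manifold. It uses the Bochner--Kodaira--Nakano identity,
Serre duality, the Koszul complex and Riemann--Roch, and needs neither
deformations nor higher direct images.

We also recover the primitivity of the pullback of the hyperplane class, and the
theorem of Kim--Oguiso--Shinder on Calabi--Yau fibrations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

If an elliptic K3 surface had a multiple fiber $mE$, then Riemann--Roch would
force $E$ to move, which is impossible. In higher dimensions this argument is
obstructed by the higher cohomology of $\cO(E)$. The purpose of this paper is to
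show that two elementary properties of harmonic forms are enough to control that
cohomology.

We consider Lagrangian fibrations first. Let $X$ be a hyper-K\"ahler manifold of
dimension $2n$, that is, a simply-connected compact K\"ahler manifold whose
holomorphic two-forms are the multiples of a symplectic form $\sigma$. A fibration
$f\colon X \to \P^n$ is Lagrangian if $\sigma$ vanishes on its general fiber. A
codimension one multiple fiber of $f$ is a divisor $f^*D = mE$, where
$D \subset \P^n$ is a prime divisor, $E$ is an effective divisor and $m > 1$.

\begin{theorem}[see Theorem \ref{thm:HK}]\label{thm:HK-intro}
A Lagrangian fibration $f\colon X \to \P^n$ of a hyper-K\"ahler manifold,
projective or not, has no codimension one multiple fibers.
\end{theorem}

This theorem is due to Kim, Oguiso and Shinder \cite[Theorem~1.1]{KOS} and,
independently, to Kamenova and Verbitsky \cite[Theorem~1.5]{KV26}. It is a global
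statement, since Hwang and Oguiso \cite{HO} constructed multiple fibers in
Lagrangian fibrations over polydiscs. An earlier preprint \cite{Kim} proposed to
deduce it from simply-connectedness alone. That hypothesis does not suffice, as
Halphen surfaces show; see \cite[Remark~4.4]{KOS}.

The proof in \cite{KOS} starts with a degenerate twistor deformation to a
projective manifold. It then studies the sheaves $\rR^i f_* L$ for a root $L$ of
$f^*\cO(1)$. They are locally free by Koll\'ar's torsion-freeness and decomposition
theorems \cite{KollarI, KollarII} and Verdier duality, and they split by Koll\'ar's
vanishing theorem and Horrocks's criterion. A norm on the Grothendieck group of
$\P^n$ then gives a contradiction. The proof in \cite{KV26}, which builds on
\cite{KV19}, applies the hard Lefschetz theorem for semipositive line bundles to
$L$. It continues with a study of flat connections, fundamental groups and the
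local geometry of multiple fibers.

\medskip

Our method also gives the second main result of \cite{KOS}, on Calabi--Yau
fibrations.

\begin{theorem}[see Theorem \ref{thm:CY}]\label{thm:CY-intro}
Let $X$ be a simply-connected projective manifold with trivial canonical bundle,
and let $f\colon X \to \P^n$ be a fibration whose general fiber is a Calabi--Yau
manifold of dimension $r$. If $f$ has a codimension one multiple fiber, then
$n = 1$, $r$ is even, and this fiber is unique and has multiplicity $2$.
\end{theorem}

The exceptional case does occur; see \cite{BN} and \cite[\S4.2]{KOS}.

\medskip

Let us describe the proof of Theorem~\ref{thm:HK-intro}. A multiple fiber gives a
line bundle $L$ whose class is $t$ times that of $f^*\cO(1)$, with $0 < t < 1$. The
main step, Theorem~\ref{thm:free}, is that
\[
M = \bigoplus_{k \ge 0} \rH^*\big(X, L \otimes f^*\cO(k)\big)
\]
is a free module over $\CC[x_0, \ldots, x_n]$. We represent $M$ by harmonic forms,
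which by the Bochner identity involve only the fiber directions. A linear relation
among them is the boundary of an explicit element of the Koszul--Dolbeault complex,
in which the form degree goes up by at most $n-1$. Since the base has dimension
$n$, this is too little to produce a nonzero Serre pairing, and it follows that the
relation is trivial. For a Lagrangian fibration $M$ has rank $2^n$, while
Riemann--Roch requires at least $(n+1)2^n$ generators.

The line bundle $L$ and the final comparison of $2^n$ with $(n+1)2^n$ come from
\cite{KOS}, and Theorem~\ref{thm:free} is a K\"ahler version, in terms of modules,
of their splitting theorem \cite[Theorem~2.5]{KOS}. Our contribution is its direct
proof. This one argument replaces the deformation to the projective case, the three
theorems of Koll\'ar, Verdier duality and Horrocks's criterion, and the Grothendieck
group is no longer needed afterwards. The ingredients of the argument are classical.
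Lemma~\ref{lem:harmonic} is the computation behind Enoki's injectivity theorem
\cite{Enoki}; see also \cite{Takegoshi}. Hodge theory of semipositive bundles was
already applied to roots of $f^*\cO(1)$ in \cite{KV19}. The explicit element
\eqref{eq:homotopy} comes from H\"ormander's Koszul method for division problems
\cite{Hormander}, in the form used by Andersson \cite{Andersson}. We do not treat
the variants for singular total spaces in \cite[\S5]{KOS}.

\medskip

\noindent{\bf Conventions and Notation.}
Manifolds are complex and connected. A \emph{fibration} is a surjective holomorphic
map of compact manifolds with connected fibers. A \emph{Calabi--Yau manifold} is a
projective manifold $F$ with $\omega_F \simeq \cO_F$ and $\rH^i(F, \cO_F) = 0$ for
$0 < i < \dim F$. We write $S = \CC[x_0, \ldots, x_n]$ for the homogeneous
coordinate ring of $\P^n$, and $\fm = (x_0, \ldots, x_n)$. The following setup is in
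force from now on.

\begin{assumption}\label{as:main}
$X$ is a compact K\"ahler manifold of dimension $N = n + r$ with a nowhere vanishing
holomorphic $N$-form $\Omega$, and $f \colon X \to \P^n$ is a fibration with
$n \ge 1$. We denote by $F$ a general fiber and put $H = f^*\cO(1)$.
\end{assumption}

We regard the $x_j$ as sections of $H$ and write $L(k) = L \otimes H^k$. A line
bundle $L$ on $X$ has \emph{weight} $t$ if $L^m \simeq H^a$ for some integers
$m > 0$ and $a$ with $t = a/m$. In that case $L(k)$ has weight $t + k$ and $L^{-1}$
has weight $-t$.

\section{Computing the cohomology modules}\label{sec:modules}

We begin by turning a multiple fiber into a line bundle of fractional weight. This
is a variant of \cite[Proposition~2.1]{KOS}; see also \cite[\S4.3]{KV26}.

\begin{proposition}\label{prop:L}
Suppose that $X$ is simply-connected and that $f^*D = mE$, where $D \subset \P^n$ is
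a reduced divisor of degree $d > 0$ and $m > 1$. Then $d$ is prime to $m$, and
\[
L = \cO_X(E) \otimes H^{-\lfloor d/m \rfloor}
\]
is a line bundle of weight $t = d/m - \lfloor d/m \rfloor \in (0,1)$ which is
trivial on $F$.
\end{proposition}

\begin{proof}
Let $g = \gcd(d,m)$. The line bundle $\cO_X(\frac{m}{g}E) \otimes H^{-d/g}$ is
torsion, hence trivial because $X$ is simply-connected. As $f_*\cO_X = \cO_{\P^n}$,
all sections of $H^{d/g}$ come from $\P^n$, so $\frac{m}{g}E = f^*D'$ for a divisor
$D'$. Then $D = gD'$, and $g = 1$ since $D$ is reduced. The other claims hold because
$\cO_X(E)^m \simeq H^d$ and $E \cap F = \emptyset$.
\end{proof}

Fix a K\"ahler metric on $X$. Give $H$ the pullback of the Fubini--Study metric, and
let $\theta \ge 0$ be its curvature form. By taking a root, a line bundle $G$ of
weight $c > 0$ gets a metric with curvature form $c\theta$. Let $\cH^i(G)$ be the
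space of smooth $G$-valued $(0,i)$-forms $u$ such that $\Omega \wedge u$ is
$\dbar$-harmonic, and let $\cH(G) = \bigoplus_i \cH^i(G)$. By the Hodge theorem these
forms are $\dbar$-closed and $\cH^i(G) \to \rH^i(X, G)$ is an isomorphism.

\begin{lemma}[cf.\ \cite{Enoki, Takegoshi}]\label{lem:harmonic}
Let $G$ and $G'$ be line bundles of positive weights, $u \in \cH(G)$ and
$w \in \cH(G')$. Then
\begin{enumerate}
\item $x_j u \in \cH(G(1))$ for every $j$;
\item $u \wedge w$ has no component of degree greater than $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a point of $X$, choose a unitary coframe $\phi_1, \ldots, \phi_N$ which
diagonalizes $\theta$, with eigenvalues $\lambda_1, \ldots, \lambda_N \ge 0$. Write a
$G$-valued $(N,i)$-form as
$\alpha = \sum_{|J| = i} \alpha_J\, \phi_1 \wedge \cdots \wedge \phi_N \wedge
\bar\phi_J$, and put $\lambda_J = \sum_{j \in J} \lambda_j$. In bidegree $(N,i)$ the
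Bochner--Kodaira--Nakano identity \cite[Chapter~VII, \S\S1--3]{Demailly} reads
\[
\|\dbar \alpha\|^2 + \|\dbar^* \alpha\|^2
= \|\dbar (*\alpha)\|^2 + c \int_X \sum_J \lambda_J |\alpha_J|^2 \, dV,
\]
where $c$ is the weight of $G$ and $*$ is the $\CC$-linear Hodge star, acting on the
form part only. Hence $\alpha$ is harmonic if and only if $*\alpha$ is holomorphic
and $\lambda_J \alpha_J = 0$ for all $J$ at every point. Both conditions are preserved
under multiplication by $x_j$, which proves (1).

At a point where $f$ is a submersion, exactly $r$ of the $\lambda_j$ vanish. By the
second condition, $u$ and $w$ involve only the corresponding $r$ covectors
$\bar\phi_j$. This proves (2) on a dense subset of $X$, and so everywhere.
\end{proof}

We can now prove the result on which both theorems rest.

\begin{theorem}\label{thm:free}
In Assumption~\ref{as:main}, let $L$ be a line bundle of weight $t \in (0,1)$. Then
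for every $i$ the graded $S$-module
\[
M^i = \bigoplus_{k \ge 0} \rH^i(X, L(k))
\]
is free of rank $h^i(F, L|_F)$, with generators in degrees between $0$ and $n$.
\end{theorem}

\begin{proof}
Let $A_k$ be the Dolbeault complex of smooth $L(k)$-valued $(0,*)$-forms on $X$, so
that $A = \bigoplus_{k \in \Z} A_k$ is a complex of graded $S$-modules. Since
$0 < t < 1$, the bundle $L(k)$ has positive weight for $k \ge 0$, and $L(k)^{-1}$ has
positive weight for $k < 0$. By Lemma~\ref{lem:harmonic}(1) we may identify the
$S$-module $M = \bigoplus_i M^i$ with the subcomplex
$\bigoplus_{k \ge 0} \cH(L(k))$ of $A$, on which the differential is zero.

\smallskip
\emph{Step 1: a larger complex with the same cohomology.}
Put $A'_k = A_k$ for $k \ge 0$, and
\[
A'_k = \Big\{ v \in A_k \ : \ \int_X \Omega \wedge v \wedge w = 0
\ \text{ for all } w \in \cH(L(k)^{-1}) \Big\} \quad \text{for } k < 0,
\]
where only the top degree component is integrated. By Lemma~\ref{lem:harmonic}(1)
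applied to $w$, the sum $A' = \bigoplus_k A'_k$ is an $S$-submodule of $A$. For
$k < 0$, Serre duality says that the integral defines a quasi-isomorphism from $A_k$
to the dual of $\cH(L(k)^{-1})$. The target has zero differential, so this map is
surjective, and its kernel $A'_k$ is an acyclic subcomplex. Therefore $M \subset A'$
is a quasi-isomorphism of complexes of $S$-modules.

\smallskip
\emph{Step 2: freeness.}
Let $e_0, \ldots, e_n$ be odd variables, anticommuting with one another and with
one-forms. For $C = M$, $A'$ or $A$, consider the Koszul complex
\[
K(C) = \Lambda(e_0, \ldots, e_n) \otimes C .
\]
Its differential $\nabla$ is given by $\nabla e_j = x_j$, by $\dbar$ on forms, and by
the Leibniz rule. As $K(C)$ is an iterated mapping cone, Step~1 shows that
$K(M) \subset K(A')$ is a quasi-isomorphism.

A class in $\Tor_1^S(M, \CC)$ is represented by a cycle $u = \sum_j e_j u_j$ of
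$K(M)$, with $u_j \in M$. The $x_j$ have no common zero, so there are smooth sections
$y_j$ of $H^{-1}$ with $\sum_j x_j y_j = 1$. Put $\xi = \sum_j e_j y_j$ and
$\eta = \sum_j e_j \dbar y_j$. Then $\nabla \xi = 1 - \eta$, hence $\nabla \eta = 0$,
and the element
\begin{equation}\label{eq:homotopy}
v = \xi \, (1 + \eta + \cdots + \eta^n) \, u \ \in \ K(A)
\end{equation}
satisfies $\nabla v = u - \eta^{n+1} u$. Both $\eta^{n+1}u$ and $\xi \eta^n u$ vanish,
because they have degree $n + 2$ in the $n+1$ variables $e_j$. Thus $\nabla v = u$,
and the coefficients of $v$ are sums of forms $\gamma \wedge u_j$, where $\gamma$ is a
$(0,p)$-form with values in a power of $H$ and $p \le n-1$.

By Lemma~\ref{lem:harmonic}(2), for any $w$ as in Step~1 all components of
$\gamma \wedge u_j \wedge w$ have degree at most
\[
(n-1) + r < N .
\]
So the integrals defining $A'$ vanish, and $v \in K(A')$. Hence $u$ is a boundary in
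$K(A')$, and therefore in $K(M)$. This proves $\Tor_1^S(M, \CC) = 0$.

Freeness follows by the graded Nakayama lemma. Namely, a homogeneous basis of
$M^i/\fm M^i$ lifts to a surjection from a free module onto $M^i$. Its kernel $R$
satisfies $R/\fm R = \Tor_1^S(M^i, \CC) = 0$ and lies in degrees $\ge 0$, so $R = 0$.

\smallskip
\emph{Step 3: the generators.}
Choose coordinates in which the smooth fiber $F$ is cut out by $x_1, \ldots, x_n$, and
let $k \ge n$. The Koszul resolution of $L(k)|_F \simeq L|_F$ consists of sums of the
bundles $L(k-n), \ldots, L(k)$. They have positive weight, so their Dolbeault complexes
can be replaced by the subcomplexes $M_{k-n}, \ldots, M_k$. Thus $\rH^*(F, L|_F)$ is
computed by the degree $k$ part of the Koszul complex of $x_1, \ldots, x_n$ on $M$.
Since $M$ is free, we get
\[
\rH^i(F, L|_F) \simeq \big( M^i / (x_1, \ldots, x_n) M^i \big)_k .
\]
The dimension of the right-hand side is the number of basis elements of $M^i$ of degree
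at most $k$. As this holds for every $k \ge n$, there are $h^i(F, L|_F)$ basis elements
in all, and none has degree greater than $n$.
\end{proof}

\begin{example}[cf.\ {\cite[Example~2.7]{KOS}}]\label{ex:K3}
Suppose that an elliptic K3 surface has a multiple fiber, and take $L$ as in
Proposition~\ref{prop:L}. Then $M^0$ is free of rank one and $M^2 = 0$, so
$\chi(L) \le h^0(L) \le 1$. But $\chi(L) = 2$ by Riemann--Roch.
\end{example}

\section{Multiple fibers of Lagrangian fibrations}\label{sec:HK}

To extend Example~\ref{ex:K3} to higher dimensions, we use all the twists $L(k)$ at
once. Let $X$ be a hyper-K\"ahler manifold of dimension $2n$ with
Beauville--Bogomolov--Fujiki form $q$. We need the following standard facts
\cite[\S1.11]{Huybrechts}: there are a constant $c_X > 0$ and a polynomial $P$ such that
\[
\int_X c_1(G)^{2n} = c_X \, q(G)^n \quad\text{and}\quad \chi(X, G) = P(q(G))
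\]
for every line bundle $G$. Moreover $P(0) = \chi(X, \cO_X) = n+1$
\cite[Proposition~3]{Beauville}. Since $c_1(H)^{2n} = 0$, we have $q(H) = 0$, and so
\begin{equation}\label{eq:RR}
\chi(X, G) = n+1 \quad \text{whenever $c_1(G)$ is a rational multiple of $c_1(H)$.}
\end{equation}

\begin{theorem}\label{thm:HK}
A Lagrangian fibration $f\colon X \to \P^n$ of a hyper-K\"ahler manifold has no
codimension one multiple fibers.
\end{theorem}

\begin{proof}
Assumption~\ref{as:main} holds with $\Omega = \sigma^n$. The form $\sigma$ identifies
the cotangent bundle of $F$ with its normal bundle, which is trivial. Hence $F$ is a
complex torus and $\sum_i h^i(F, \cO_F) = 2^n$.

Suppose that there is a codimension one multiple fiber, and take $L$ as in
Proposition~\ref{prop:L}. By Theorem~\ref{thm:free}, the $S$-module $\bigoplus_i M^i$
has a basis of $2^n$ elements, the $s$-th of which lies in $\rH^{i_s}(X, L(k_s))$, say.
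Taking the alternating sum of Hilbert series and using \eqref{eq:RR}, we find
\[
\sum_{s=1}^{2^n} (-1)^{i_s} z^{k_s}
= (1-z)^{n+1} \sum_{k \ge 0} \chi(X, L(k)) \, z^k
= (n+1)(1-z)^n .
\]
Evaluate the two outer polynomials at $z = -1$. The left one is at most $2^n$ and the
right one equals $(n+1)2^n$, a contradiction.
\end{proof}

\begin{remark}\label{rem:primitive}
The same proof shows that $H$ is primitive in $\Pic(X)$, as in \cite[Remark~3.5]{KOS}
and \cite[Theorem~1.6]{KV26}. Indeed, if $H \simeq L^m$ with $m > 1$, then $L$ has
weight $1/m$. The torsion bundle $L|_F$ is a direct summand of $\pi_*\cO_{F'}$ for an
isogeny of tori $\pi\colon F' \to F$. So the basis has
$\sum_i h^i(F, L|_F) \le 2^n$ elements, and we reach the same contradiction.
\end{remark}

\section{Multiple fibers of Calabi--Yau fibrations}\label{sec:CY}

In this section $X$ is projective and $F$ is a Calabi--Yau manifold; $f$ need not be
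flat. We have $r \ge 1$, since $X$ is not birational to $\P^n$. As in \cite[\S4]{KOS},
we compare Hilbert polynomials. Put
\[
\varepsilon = (-1)^r, \qquad \nu = \frac{n+1}{2}, \qquad
\varphi(x) = \frac{1}{n!} \prod_{j=1}^n (x - \nu + j),
\]
so that $\chi(\P^n, \cO(k)) = \varphi(k + \nu)$.

To obtain a substitute for \eqref{eq:RR} we use two results of Koll\'ar, which were not
needed above. For a fibration $f \colon X \to B$ of projective manifolds of relative
dimension $r$, the sheaves $\rR^i f_* \omega_X$ are torsion-free and
$\rR^r f_* \omega_X \simeq \omega_B$ \cite[Theorem~2.1 and Proposition~7.6]{KollarI}.
In our situation it follows that the only nonzero direct images of
$\cO_X \simeq \omega_X$ are $f_*\cO_X = \cO$ and $\rR^r f_* \cO_X \simeq \cO(-n-1)$.
Therefore
\begin{equation}\label{eq:RR-CY}
\chi(X, G) = \varphi(x + \nu) + \varepsilon \varphi(x - \nu)
\quad \text{for every line bundle $G$ of weight $x$.}
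\end{equation}
Indeed, this holds for $G = H^x$ with $x \in \Z$ by the Leray spectral sequence, and by
Hirzebruch--Riemann--Roch the left-hand side is a polynomial function of the weight.

\begin{theorem}\label{thm:CY}
In Assumption~\ref{as:main}, let $X$ be projective and simply-connected, and let $F$ be
a Calabi--Yau manifold. If $f^*D = mE$ is a codimension one multiple fiber, then
$n = 1$, $r$ is even, $m = 2$, and $f$ has no other multiple fiber.
\end{theorem}

\begin{proof}
Take $L$ and $t$ as in Proposition~\ref{prop:L}. By Theorem~\ref{thm:free} we have
$M^0 \simeq S(-a)$ and $M^r \simeq S(-b)$ with $0 \le a, b \le n$, and the other $M^i$
vanish. The numbers $\alpha = \nu - t - a$ and $\beta = \nu - t - b$ satisfy
\begin{equation}\label{eq:bounds}
|\alpha| < \nu, \qquad |\beta| < \nu .
\end{equation}
Compute $\chi(X, L(k))$ for $k \ge n$ from these modules and from \eqref{eq:RR-CY}.
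With $x = k + t$ we get an identity of polynomials
\[
\varphi(x + \alpha) + \varepsilon \varphi(x + \beta)
= \varphi(x + \nu) + \varepsilon \varphi(x - \nu).
\]
The derivatives $\varphi, \varphi', \ldots, \varphi^{(n)}$ are linearly independent, so
Taylor's formula gives
\[
\alpha^j + \varepsilon \beta^j = \nu^j + \varepsilon (-\nu)^j
\qquad \text{for } 1 \le j \le n .
\]
If $r$ is odd, then $\alpha - \beta = 2\nu$. If $r$ is even and $n \ge 2$, then
$\alpha^2 + \beta^2 = 2\nu^2$. Both contradict \eqref{eq:bounds}.

So $n = 1$ and $r$ is even. Then $\alpha + \beta = 0$, whence $2t \in \Z$. By
Proposition~\ref{prop:L} the denominator of $t$ is exactly $m$, so $m = 2$. Finally, if
there were two double fibers, their images would form a reduced divisor of degree $2$
whose pullback is divisible by $2$. This is excluded by Proposition~\ref{prop:L}.
\end{proof}

\end{document}
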